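\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
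\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[The $L$-functions of big CM cycles]{The $L$-functions of big CM cycles:\\ non-vanishing and failure of factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Bruinier, Kudla and Yang for automorphic Green functions at big CM points of a Shimura variety of signature $(2d,2)$ contains the central derivative of a convolution $\LL(s,g,\ph)$. They expected this convolution to be related to a Langlands $L$-function, as it is for $d=1$. We show that for $d\ge 12$, and for every CM field and every non-zero cusp form $g$ with the right central character, the functions $\LL(s,g,\ph)$ have no common zero in $\re s\ge0$ apart from a simple zero at the center. For $d\ge 2$, under a condition on the field when $d\le 11$, we show that they either all vanish or have infinite rank over the ring of Dirichlet series. The main tool is an asymptotic formula along Hecke translates of the incoherent Eisenstein series. The same formula shows that the weight one Eisenstein series of a single CM field of degree $2d+2\ge 26$ yield, on restriction to the diagonal, all cusp forms of weight $d+1$ with that central character.
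\end{abstract}

\maketitle

\section{\bf Introduction}\label{sect1}

Gross and Zagier proved two theorems about CM points on modular curves: a factorization of singular moduli \cite{GZ1}, and a formula for heights in terms of central derivatives of $L$-functions \cite{GZ2}. Bruinier and Yang \cite{BY} approached both through one identity for CM values of Green functions on orthogonal Shimura varieties. Bruinier, Kudla and Yang \cite{BKY} then carried this identity over to `big' CM cycles, those attached to maximal tori. Their formula later became the archimedean input in the proof of the averaged Colmez conjecture in \cite{AGHM}.

The big CM formula has two terms. One is a finite sum of Fourier coefficients. The other is the central derivative of a function $\LL$, and conjecturally computes a Faltings height. It was expected in \cite[Section 1]{BKY} that $\LL$ is related to a Langlands $L$-function, which would make the height conjecture a Gross--Zagier formula in every even dimension. For Hilbert modular surfaces this is so. There the integral was unfolded by Hu \cite{Hu} and by Keaton and Pitale \cite{KP}, and up to local factors it is a toric period times a Hecke $L$-function.

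This paper asks whether such a factorization persists in higher dimension, and finds that it does not. In Section \ref{sect2} we attach a piece of $\LL$ to each orbit of $\PGL_2(\Q)$ on the cusps of a Hilbert modular variety. Sections \ref{sect3} and \ref{sect4} study one such piece at the infinite and at the finite places. In Section \ref{sect5} we prove that Hecke translation isolates a single orbit, even at the center, where the sum over all orbits diverges. Section \ref{sect6} treats linear independence over Dirichlet series.

To state the results, let $F$ be a totally real field of degree
\[
n=d+1
\]
with real embeddings $\sigma_0,\dots,\sigma_d$. Let $(W,Q)$ be a binary quadratic space over $F$ of signature $((0,2),(2,0),\dots,(2,0))$. Let $E=F(\sqrt{-\det W})$, and let $\chi$ be the quadratic character of $E/F$, with complete $L$-function $\Lambda(s,\chi)$. The space $V=\Res_{F/\Q}W$ has signature $(2d,2)$, and $W$ determines a big CM cycle $Z(W)$ on the Shimura variety of $\GSpin(V)$. Each $\ph\in S(W(\hat F))=S(V(\hat\Q))$ determines an incoherent Hilbert Eisenstein series $E(\vec\tau,s,\ph)$ of parallel weight one. For a cusp form $g$ of weight $n$ on a congruence subgroup of $\SL_2(\Z)$, put
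\begin{equation}\label{eq:defL}
\LL(s,g,\ph)=\Lambda(s+1,\chi)\,\langle E(\tau^\Delta,s,\ph),g\rangle_{\Pet},\qquad \tau^\Delta=(\tau,\dots,\tau).
\end{equation}
The Petersson integral is divided by the index in $\PSL_2(\Z)$ of the group used, so it is independent of the level. The function \eqref{eq:defL} vanishes at $s=0$.

For an even lattice $L\subset V$ and a vector valued cusp form $\mathbf g=\sum_{\mu\in L'/L}g_\mu\ph_\mu$, the function of \cite{BKY} is $\LL(s,\mathbf g,L)=\sum_\mu\LL(s,g_\mu,\ph_\mu)$. Conversely, averaging $g\otimes\bar\ph$ over $\SL_2(\Z)$ shows that each function \eqref{eq:defL} has this form. If $f$ is a harmonic weak Maass form with shadow $\mathbf g$, then \cite[Theorem 1.1]{BKY} says that the value of its Green function on $Z(W)$ is a non-zero constant times
\begin{equation}\label{eq:BKY}
\CT[\langle f^+,\calE(\tau,L)\rangle]-\LL'(0,\mathbf g,L).
\end{equation}

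There is one trivial reason for $\LL$ to vanish. The group $\SL_2(\hat\Z)$ acts on modular forms of congruence level. Let $S_n(\chi)$ be the space of cusp forms of weight $n$, of any congruence level, on which every scalar matrix $z\in\prod_\ell\{\pm1\}$ acts by $\chi(z)$. The series $E(\tau^\Delta,s,\ph)$ transforms in the same way, so only the component of $g$ in $S_n(\chi)$ contributes to \eqref{eq:defL}. Our main result says that in high dimension there is no other obstruction.

\begin{theorem}\label{theo1.1}
Let $d\ge 12$, and let $g\in S_n(\chi)$ be non-zero.\hfill\break
(1) There is a $\ph$ with $\LL'(0,g,\ph)\ne0$.\hfill\break
(2) For every $s\ne0$ with $\re s\ge0$, there is a $\ph$ with $\LL(s,g,\ph)\ne 0$.
\end{theorem}

Suppose that a function $\Lambda(s)$ is a common factor of the family, in the sense that $\LL(s,g,\ph)/\Lambda(s)$ is holomorphic on $\re s\ge0$ for all $\ph$. Then $\Lambda$ has at most one zero in this half-plane. So it is not a complete automorphic $L$-function centered at $s=0$. Moreover, by (1), no vanishing of a period or an $L$-value can force the second term of \eqref{eq:BKY} to vanish for all $\ph$. For $d=1$ the vanishing of the toric period does force this.

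The second result applies from $d=2$ on, and it also excludes finite sums of $L$-functions. Let $\calD$ be the ring of general Dirichlet series $\sum_k a_k\lambda_k^{-s}$, with $0<\lambda_k\to\infty$, that converge absolutely in some right half-plane. It contains products and quotients of finite parts $L(as+b)$, $a>0$, of Langlands $L$-functions, as well as rational functions of $p^{-s}$.

\begin{theorem}\label{theo1.2}
Let $d\ge2$. If $d\le 11$, assume that $F$ has no quadratic subfield. Fix a cusp form $g$ of weight $n$. Then either $\LL(s,g,\ph)$ vanishes identically for every $\ph$, or these functions have infinite rank over $\calD$.
\end{theorem}

In the second case there is no finite list of functions $\gamma_1(s),\dots,\gamma_r(s)$, gamma factors or otherwise, such that every $\LL(s,g,\ph)$ lies in $\gamma_1\calD+\dots+\gamma_r\calD$.

The proof of Theorem \ref{theo1.1} works equally well for coherent Eisenstein series, and gives the following.

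\begin{theorem}\label{theo1.3}
Let $n\ge 13$, and let $W$ now be a totally positive definite binary quadratic space over $F$. Then every $g\in S_n(\chi)$ is the cuspidal part of the holomorphic modular form $E(\tau^\Delta,0,\ph)$ for some $\ph\in S(W(\hat F))$.
\end{theorem}

Yang \cite{Ya} asked whether restrictions of Hilbert Eisenstein series span spaces of elliptic modular forms as the field varies. In Theorem \ref{theo1.3} the field and the character are fixed and the level varies. For $n=2$, Li \cite{Li} found an obstruction coming from central $L$-values. The same contrast between weight two and higher weight is known for products of elliptic Eisenstein series of weight one \cite{BG}, \cite{KM}. Bogo and Li \cite{BL} unfolded the Petersson product for $n\ge3$ in the range of absolute convergence, and the computation in Section \ref{sect2} is a version of theirs. The use of Hecke translates to obtain non-zero restrictions is familiar from \cite{HL}. Here we need to control the component along a prescribed form $g$.

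All three theorems rest on the orbit of a single element $\xi\in F$. Its contribution $Z_\xi(s)$ to the unfolded integral converges at $s=0$ when $\xi$ generates $F$ and $n\ge7$. For suitable primes $p$ we translate $\ph$ at $p$ towards the cusp $\xi$, obtaining $\ph^{(p)}$, and prove in Theorem \ref{theo5.2} that
\begin{equation}\label{eq:intro}
\LL'(0,g,\ph^{(p)})=\big(4n\,\Lambda(1,\chi)\,Z_\xi(0)+o(1)\big)\,p^{\,n-6}\log p .
\end{equation}
A determinant argument bounds the contribution of all other cusps by $p^{n/2}\log p$, which is smaller when $n\ge13$.

These results have limits. We do not prove Theorem \ref{theo1.1} for $2\le d\le 11$. The theorems concern the family of all $\ph$, as is usual for integral representations, and they do not exclude an accidental identity for one lattice. We prove no new case of the height conjectures of \cite[Section 5]{BKY} or of the Colmez conjecture.

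\section{\bf Eisenstein series and orbits of cusps}\label{sect2}

From now on $W$ either has the signature fixed in Section \ref{sect1} (the \emph{incoherent case}) or is totally positive definite (the \emph{coherent case}).

For a row $c=(c_1,c_2)$ over a completion of $F$, let $\|c\|$ be the Euclidean norm at a real place, and $\max(|c_1|,|c_2|)$, with the normalized absolute value, at a finite place. For $h\in\SL_2(\A_F)$, let $y(h)$ be the product over all places of $\|(0,1)h\|^{-1}$. Let $B$ be the upper triangular subgroup. The bottom row identifies $B(F)\bs\SL_2(F)$ with $\PP^1(F)$, on which $\PGL_2$ acts from the right. We write $\gamma_\eta$ for a representative of $\eta\in\PP^1(F)$, and we identify $\xi\in F$ with $(1:\xi)$. The height of $\eta$ is $H(\eta)=y(\gamma_\eta)^{-1}\ge1$. The product formula, applied to the determinant of two rows, gives
\begin{equation}\label{eq:twocusps}
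y(\gamma_\eta h)\,y(\gamma_{\eta'}h)\le 1\qquad\text{for }\eta\ne\eta'.
\end{equation}

Let $\omega$ be the Weil representation of $\SL_2(\hat F)$ on $S(W(\hat F))$ for the character $\psi\circ\tr_{F/\Q}$, where $\psi$ is the standard character of $\Q\bs\A$. The number $\omega(h)\ph(0)$ depends only on the bottom row $c$ of $h$. We denote it by $\phi(c)$, so that $\phi(ac)=\chi(a)|a|^{-1}\phi(c)$. Define
\[
\Phi_\ph(h,s)=y(h)^s\,\omega(h_f)\ph(0)\prod_{j=0}^d(ic_{1,j}+c_{2,j})^{-1},
\]
where $(c_{1,j},c_{2,j})$ is the bottom row of $h$ at $\sigma_j$. This is a standard section of parallel weight one of the induced representation $I(s,\chi)$, and $|\Phi_\ph(h,s)|\ll y(h)^{1+\re s}$. For $\re s>1$ put
\[
E(h,s,\ph)=\sum_{\eta\in\PP^1(F)}\Phi_\ph(\gamma_\eta h,s).
\]
For $\tau\in\HH$ write $v=\im\tau$, and let $h_\tau\in\SL_2(\R)$ be the upper triangular matrix with positive diagonal that sends $i$ to $\tau$. Embedding it diagonally at the real places, we have $E(\tau^\Delta,s,\ph)=v^{-n/2}E(h_\tau,s,\ph)$.

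We use the following standard facts; see \cite{MW}, \cite{KR}, \cite{Ku}.
\begin{enumerate}
\item[(E1)] The series $E(h,s,\ph)$ is holomorphic and of moderate growth for $\re s\ge0$, and $\Lambda(s+1,\chi)\neq0$ there. Its constant term is $\Phi_\ph(h,s)+\Phi_\ph^\vee(h,s)$ with $\Phi^\vee_\ph(\cdot,s)\in I(-s,\chi)$. For each $y_0>0$, the difference between the series and its constant term is bounded on $y(h)\ge y_0$, and so is the derivative of this difference in $s$.
\item[(E2)] In the incoherent case $E(h,0,\ph)=0$ and $\Phi_\ph^\vee(h,0)=-\Phi_\ph(h,0)$. In the coherent case $E(\vec\tau,0,\ph)$ is holomorphic in $\vec\tau$ and $\Phi_\ph^\vee(h,0)=\Phi_\ph(h,0)$.
\item[(E3)] If a prime $p$ splits completely in $E$, then the component of $I(0,\chi)$ at $p$ is irreducible. Hence each of its vectors has the form $h\mapsto\omega(h)\ph_p(0)$.
\end{enumerate}

Let $\xi\in F$ have degree at least $3$ over $\Q$. Each of its conjugates occurs $m=[F:\Q(\xi)]\le n/3$ times among the numbers $\xi_j=\sigma_j(\xi)$. A projective transformation fixing three points is trivial, so $\xi$ has trivial stabilizer in $\PGL_2(\Q)$ and in each $\PGL_2(\Q_\ell)$. For $\tau\in\C\setminus\R$ and $\delta\in\GL_2(\Q_\ell)$, put $\norm(\tau+\xi)=\prod_j(\tau+\xi_j)$ and
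\[
u_\infty(\tau)=\frac{|v|^{n/2}}{|\norm(\tau+\xi)|},\qquad
u_\ell(\delta)=|\det\delta|_\ell^{n/2}\prod_{\mathfrak l\mid\ell}\|(1,\xi)\delta\|_{\mathfrak l}^{-1}.
\]
The function $u_\ell$ is defined on the vertices of the tree $\PGL_2(\Q_\ell)/\PGL_2(\Z_\ell)$. Recall that $\PGL_2(\Q)/\PGL_2(\Z)$ is the restricted product of these sets. For $\delta\in\PGL_2(\Q)$ put $u(\delta)=\prod_\ell u_\ell(\delta)$. Then
\begin{equation}\label{eq:yorbit}
y(\gamma_{\xi\delta}h_\tau)=u(\delta)\,u_\infty(\delta\tau).
\end{equation}

\begin{lemma}\label{lem2.1}
(1) We have $u_\infty(\tau)\ll e^{-(n/2-m)r}$, where $r$ is the hyperbolic distance from $\tau$ to $\pm i$. In particular, $u_\infty^\beta$ is integrable for the hyperbolic measure $d\mu$ if $\beta(n/2-m)>1$.\hfill\break
(2) Suppose that $F=\Q(\xi)$ and $n\ge7$. Then $u$ is summable over $\PGL_2(\Q)/\PGL_2(\Z)$. For almost all $\ell$, we have $u_\ell\le u_\ell(1)=1$, and the sum of $u_\ell$ over the other vertices is at most $4\ell^{2-n/2}$.
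\end{lemma}

\begin{proof}
(1) For a suitable orthogonal matrix $\theta$,
\[
u_\infty(\tau)=e^{-nr/2}\prod_j\|(1,\xi_j)\,\theta\diag(1,e^{-r})\|^{-1}.
\]
All the norms are $\gg e^{-r}$. At most $m$ of the rows $(1,\xi_j)\theta$ are close to the contracted axis, and for the others the norm is $\gg1$. A disc of radius $r$ has area $\ll e^r$.

(2) Let $P(X,Y)=\norm_{F/\Q}(X+\xi Y)$. By Gauss's lemma, $\prod_{\mathfrak l}\|(1,\xi)\delta\|_{\mathfrak l}$ is the largest $\ell$-adic absolute value of a coefficient of $P\circ\delta$. A vertex at distance $k\ge1$ is represented by $\delta=\theta\diag(1,\ell^k)$ with $\theta\in\GL_2(\Z_\ell)$. Write $P\circ\theta=a_0X^n+a_1X^{n-1}Y+\cdots$. Since $P$ has no repeated factor, $\max(|a_0|_\ell,|a_1|_\ell)\ge b_\ell$ for a constant $b_\ell>0$, equal to $1$ for almost all $\ell$. The first two coefficients of $P\circ\delta$ are $a_0$ and $\ell^ka_1$. Thus $u_\ell(\delta)\le b_\ell^{-1}\ell^{-k(n/2-1)}$. There are at most $2\ell^k$ vertices at distance $k$, and the claims follow.
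\end{proof}

Let $\mathcal B$ be the space of holomorphic functions $G$ on $\C\setminus\R$ for which $\|G\|=\sup|v|^{n/2}|G(\tau)|$ is finite. The group $\GL_2(\R)$ acts on it isometrically by
\[
(G|\delta)(\tau)=|\det\delta|^{n/2}j(\delta,\tau)^{-n}G(\delta\tau),
\]
where $j$ is the usual factor of automorphy. We regard a cusp form $g$ as an element of $\mathcal B$ that vanishes on the lower half-plane. For $(1+\re s)(n/2-m)>1$, define
\begin{equation}\label{eq:defI}
I_\xi(G,s)=\int_{\C\setminus\R}\overline{G(\tau)}\,\frac{u_\infty(\tau)^s}{\norm(\tau+\xi)}\,|v|^n\,d\mu(\tau).
\end{equation}
The integrand is bounded by $\|G\|\,u_\infty^{1+\re s}$. If $(c_1,c_2)=(1,\xi)\delta$ with $\delta\in\GL_2(\Q)$, then $c_1\tau+c_2=j(\delta,\tau)(\delta\tau+\xi)$. So the substitution $\tau\mapsto\delta\tau$ gives
\begin{equation}\label{eq:term}
\int_\HH\Phi_\ph(\gamma_{\xi\delta}h_\tau,s)\,\overline{g(\tau)}\,v^{n/2}\,d\mu(\tau)
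=w(\delta)\,u(\delta)^s\,I_\xi(g|\delta^{-1},s),
\end{equation}
where
\[
w(\delta)=|\det\delta|^{-n/2}\phi((1,\xi)\delta),\qquad |w(\delta)|\ll u(\delta).
\]

Choose $\Gamma=\Gamma(N)$, with $N\ge3$, fixing $g$ and $\phi$. We view it as a subgroup of $\PSL_2(\Z)$, of index $\iota$. The contribution of the orbit of $\xi$ to $\langle E(\tau^\Delta,s,\ph),g\rangle_\Pet$ is
\begin{equation}\label{eq:defZ}
Z_\xi(s)=Z_\xi(s,g,\ph)=\frac1\iota\sum_{\delta\in\PGL_2(\Q)/\Gamma}w(\delta)\,u(\delta)^s\,I_\xi(g|\delta^{-1},s).
\end{equation}
If $F=\Q(\xi)$ and $n\ge7$, this converges absolutely for $\re s\ge0$ by Lemma \ref{lem2.1}.

\section{\bf The archimedean integrals}\label{sect3}

In this section $\xi\in F$ has degree at least $3$.

\begin{proposition}\label{prop3.1}
Let $G\in\mathcal B$ be non-zero and periodic under some real translation. Let $s_1,\dots,s_r$ have distinct non-negative real parts and lie in the range of convergence of \eqref{eq:defI}. Then the functions $\alpha\mapsto I_\xi(G|\alpha,s_i)$ on $\SL_2(\R)$ are continuous and linearly independent.
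\end{proposition}

\begin{proof}
Continuity follows from dominated convergence. Suppose that $J=\sum_ia_iI_\xi(\cdot,s_i)$ vanishes on all $G|\alpha$. Replacing $(\tau,\xi)$ by $(-\tau,-\xi)$ if necessary, we may assume that $G\ne0$ on $\HH$. As $\|G\|$ is finite, $G$ has only positive frequencies on $\HH$ and only negative frequencies on the lower half-plane.

Integrating the translates of $G$ against a character shows that $J$ vanishes on the function $e^{2\pi it\tau}$, extended by zero outside $\HH$, for some $t>0$. By dilation this holds for all $t>0$. This function has norm $\ll t^{-n/2}$, so we may integrate it against $t^{k-1}e^{2\pi it(\xi_0+i\eps)}\,dt$, where $k$ is a large integer and $\eps>0$. Hence $J(G_\eps)=0$, where
\[
G_\eps(\tau)=\big(\eps^{-1}(\tau+\xi_0)+i\big)^{-k}\quad\text{on }\HH,\qquad G_\eps=0\quad\text{elsewhere.}
\]

We determine the behavior of $I_\xi(G_\eps,s)$ as $\eps\to0$. Outside a fixed small disc around $-\xi_0$ we have $v^{n/2}|G_\eps|\ll\eps^k$, so this region contributes $O(\eps^k)$. Inside the disc, substitute $\tau=-\xi_0+\eps z$ and use dominated convergence. Put
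\[
\kappa(s)=n-m+(n/2-m)s,
\]
and take $k>\re\kappa(s)$. We obtain
\begin{equation}\label{eq:eps}
\lim_{\eps\to0}\eps^{-\kappa(s)}I_\xi(G_\eps,s)=C(s)\prod_{\xi_j\ne\xi_0}(\xi_j-\xi_0)^{-1}|\xi_j-\xi_0|^{-s},
\end{equation}
where, with $a=m+ms/2$, $b=ms/2$ and $\lambda=n-1+ns/2$,
\[
C(s)=\int_\HH(\bar z-i)^{-k}z^{-a}\bar z^{-b}\,(\im z)^{\lambda+1}\,d\mu(z).
\]
For $\re s>0$, the three factors $z^{-a}$, $\bar z^{-b}$ and $(\bar z-i)^{-k}$ are, up to elementary non-vanishing factors,
\[
\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{itz}dt,\qquad
\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-it\bar z}dt,\qquad
\int_0^\infty t^{k-1}e^{-t-it\bar z}dt .
\]
Apply Parseval's formula in $\re z$, and then integrate in $\im z$. Up to a non-vanishing exponential factor, $C(s)$ equals
\[
\frac{\Gamma(\lambda)}{\Gamma(a)\Gamma(b)}\int_0^\infty\!\!\int_0^\infty(t_1+t_2)^{a-1-\lambda}\,t_1^{b-1}t_2^{k-1}e^{-t_2}\,dt_1dt_2
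=\frac{\Gamma(\lambda)\,\Gamma(\kappa(s))\,\Gamma(k-\kappa(s))}{\Gamma(a)\,\Gamma(\kappa(s)+b)}.
\]
The resulting formula extends by continuity to $\re s=0$. All the arguments on the right have positive real part, so the limit \eqref{eq:eps} is non-zero.

Since $m<n/2$, the numbers $\kappa(s_i)$ have distinct real parts. Therefore the identity $J(G_\eps)=0$ forces all $a_i$ to vanish.
\end{proof}

For quadratic $\xi$ one has $m=n/2$, and $\kappa(s)$ is constant. This is the point at which the case $d=1$ differs from all others.

\begin{lemma}\label{lem3.2}
Let $M=\max u_\infty$ and $G\in\mathcal B$. If $M^{-s}I_\xi(G,s)=O(e^{-\eps s})$ as $s\to+\infty$ for some $\eps>0$, then $I_\xi(G,s)$ vanishes identically.
\end{lemma}

\begin{proof}
On each half-plane, $t=-\log(u_\infty/M)$ is, up to a constant, half the sum of the Busemann functions centered at the points $-\xi_j$. The Hessian of a Busemann function is positive semidefinite, and its kernel is tangent to the geodesic through the center. There are at least three distinct centers, so the Hessian of $t$ is positive definite. By Lemma \ref{lem2.1}, $t$ is proper. Thus $t$ is a proper real analytic submersion over $(0,\infty)$, and integration over its fibers gives
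\[
M^{-s}I_\xi(G,s)=\int_0^\infty e^{-st}R(t)\,dt
\]
with $R$ real analytic on $(0,\infty)$. This Laplace transform is bounded on a right half-plane. By hypothesis and the Phragm\'en--Lindel\"of principle, applied in two quadrants, it stays bounded after multiplication by $e^{\eps s}$. The Paley--Wiener theorem gives $R=0$ on $(0,\eps)$, and hence everywhere.
\end{proof}

\section{\bf Test vectors at the finite places}\label{sect4}

In this section $n\ge13$ and $F=\Q(\xi)$. We construct a $\ph$ for which the class $\delta\in\PSL_2(\Z)$ dominates the sum \eqref{eq:defZ}. At a place that does not split in $E$, the sections $\Phi_\ph$ fill out only part of the induced representation, and those of small support oscillate. The first lemma provides a direction of oscillation that is invisible along the orbit of $\xi$.

Fix a prime $\ell$, and write $F_\ell=F\otimes\Q_\ell$, $W_\ell=W\otimes\Q_\ell$ and $\tr=\tr_{F_\ell/\Q_\ell}$.

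\begin{lemma}\label{lem4.1}
There is an $x\in W_\ell$ with $Q(x)\in F_\ell^\times$ and $\tr(\xi^iQ(x))=0$ for $i=0,1,2$.
\end{lemma}

\begin{proof}
Let $q:W_\ell\to\Q_\ell^3$ be given by these three quadratic forms. Every direct factor $A$ of $F_\ell$ is generated by $\xi$. So the map $A\to\Q_\ell^3$, $t\mapsto(\tr(\xi^it))_i$, is injective if $\dim A\le3$ and surjective if $\dim A\ge3$.

It suffices to find a zero $x\ne0$ of $q$ such that $Q(x_{\mathfrak l})\ne0$ for every $\mathfrak l\mid\ell$ with $x_{\mathfrak l}\ne0$. Indeed, let $A$ be the product of the fields $F_{\mathfrak l}$ with $x_{\mathfrak l}\ne0$. Then $\dim A\ge4$, so the restriction of $q$ to $AW_\ell$ is a submersion at $x$. We can therefore replace the vanishing components of $x$ by small anisotropic vectors, and restore the equation $q=0$ by a small change in $AW_\ell$.

Write $F_\ell=A'\times A''$, where $W$ is anisotropic over the factors of $A'$ and hyperbolic over those of $A''$. There are three cases.

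Suppose that $\dim A'\ge11$. The first form, in at least $22$ variables on $A'W_\ell$, vanishes on a subspace of dimension $9$. Two quadratic forms in $9$ variables over $\Q_\ell$ have a common non-trivial zero, by the theorem of Dem'yanov and of Birch, Lewis and Murphy \cite{BLM}. This zero is as required.

Suppose that $\dim A''\ge4$. Let $P$ be the characteristic polynomial of $\xi$ on $A''$. By Euler's identities, the unit $1/P'(\xi)$ of $A''$ is orthogonal to $1,\xi,\xi^2$. It is represented by $Q$ on $A''W_\ell$.

Otherwise $\dim A'=10$ and $\dim A''=3$. Then the values of $q$ on the vectors $x\in A''W_\ell$ with $Q(x)\in(A'')^\times$ are dense in $\Q_\ell^3$, while $-q(A'W_\ell)$ has non-empty interior. A common value gives the required zero.
\end{proof}

\begin{lemma}\label{lem4.2}
Let $U$ be an open subgroup of $\SL_2(\Z_\ell)$. There are $\ph_\ell\in S(W_\ell)$ and a compact open neighborhood $U_\ell\subset U$ of $1$ such that, for $\delta\in\GL_2(\Q_\ell)$,
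\[
\phi_\ell((1,\xi)\delta)=\begin{cases}1&\text{if }\delta\in U_\ell,\\ 0&\text{if }\delta\notin\Q_\ell^\times U_\ell.\end{cases}
\]
\end{lemma}

\begin{proof}
For $b\in F_\ell$, the value $\phi_\ell(1,b)$ is a fixed non-zero multiple of
\[
\int_{W_\ell}\psi(\tr(bQ(x)))\,\ph_\ell(x)\,dx .
\]
The map $Q$ is a submersion over the open set $\Omega=Q(W_\ell)\cap F_\ell^\times$. So $b\mapsto\phi_\ell(1,b)$ can be the Fourier transform of any locally constant function with compact support in $\Omega$.

Let $t_0=Q(x)$ with $x$ as in Lemma \ref{lem4.1}. Let $\OO$ be the maximal order of $F_\ell$ and $\partial$ its different, and fix $k_0$ with $t_0+\ell^{k_0}\partial^{-1}\subset\Omega$. For large $k\equiv k_0\bmod2$, take the function $\psi(-\tr(\xi t))$ on the set $\ell^{-k-k_0}(t_0+\ell^{k_0}\partial^{-1})\subset\Omega$. After scaling we obtain
\begin{equation}\label{eq:bump}
\phi_\ell(1,b)=\begin{cases}\psi\big(\ell^{-k-k_0}\tr(t_0(b-\xi))\big)&\text{if }b\in\xi+\ell^k\OO,\\0&\text{otherwise.}\end{cases}
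\end{equation}
By continuity, $\phi_\ell(c_1,c_2)=0$ when $c_1$ is not invertible.

Suppose that $b=\xi\delta$ lies in $\xi+\ell^k\OO$. A projective transformation depends analytically on the images of three distinct conjugates of $\xi$. Hence, up to a scalar,
\[
\delta=1+\kzxz{x_1}{x_2}{x_3}{x_4}\in\SL_2(\Z_\ell),\qquad \ord_\ell x_i\ge k-O(1).
\]
Let $U_\ell$ be the set of these matrices. It lies in $U$ for large $k$. For $\delta\in U_\ell$,
\[
b-\xi\equiv x_2+(x_4-x_1)\xi-x_3\xi^2\pmod{\ell^{2k-O(1)}\OO}.
\]
As $t_0$ is orthogonal to $1,\xi,\xi^2$, the character in \eqref{eq:bump} equals $1$ for large $k$. Finally, $(1,\xi)\delta=a\cdot(1,b)$ with $a\in F_\ell^\times$ close to $1$, so $\phi_\ell((1,\xi)\delta)=1$.
\end{proof}

\begin{proposition}\label{prop4.3}
Let $n\ge13$, let $g\in S_n(\chi)$ be non-zero, and let $\re s\ge0$. There are a generator $\xi$ of $F$ and a $\ph\in S(W(\hat F))$ with $Z_\xi(s,g,\ph)\ne0$.
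\end{proposition}

\begin{proof}
Start with any generator $\xi$. By Proposition \ref{prop3.1} and the density of $\SL_2(\Q)$ in $\SL_2(\R)$, there is an $\alpha\in\SL_2(\Q)$ with $I_\xi(g|\alpha^{-1},s)\ne0$. Replace $\xi$ by $\xi\alpha$. The substitution used in \eqref{eq:term} shows that now $I_\xi(g,s)\ne0$.

Let $S$ be a finite set of primes containing $3$, the primes that ramify in $E$, the divisors of the level of $g$, and the exceptional primes of Lemma \ref{lem2.1}. We also require that $W_\ell$ have a self-dual lattice for $\ell\notin S$, and we let $\ph_\ell$ be its characteristic function. For $\ell\in S$, choose $\ph_\ell$ and $U_\ell$ by Lemma \ref{lem4.2}, with $U$ fixing $g$. Put $\ph=\otimes\ph_\ell$.

We group the terms of \eqref{eq:defZ} by their class in $\PGL_2(\Q)/\PSL_2(\Z)$. We have $w(\delta)=0$ unless $\delta\in\Q_\ell^\times U_\ell$ for all $\ell\in S$, and in that case
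\[
|w(\delta)u(\delta)^s|=u(1)^{\re s}\prod_{\ell\notin S}u_\ell(\delta)^{1+\re s}.
\]
By strong approximation, the proportion of the cosets $\delta\Gamma$ in a given class that satisfy this condition is either $0$ or $\nu=\prod_{\ell\in S}\operatorname{vol}(\pm U_\ell)$, where $\SL_2(\Z_\ell)$ has volume one.

Consider the trivial class. Let $\delta\in\SL_2(\Z)$ lie in $z_\ell U_\ell$ for $\ell\in S$, with $z_\ell=\pm1$, and put $z=(z_\ell)_{\ell\in S}$. Then $w(\delta)=\chi(z)$, and $g|\delta^{-1}=\chi(z)g$ because $g\in S_n(\chi)$. So this class contributes $\nu\,u(1)^sI_\xi(g,s)$.

The other class in $\PGL_2(\Z)$ contributes nothing, since $-1$ is not a square in $\Q_3$. By Lemma \ref{lem2.1}, all remaining classes together contribute at most
\[
\nu\,u(1)^{\re s}\cdot2\Big(\prod_{\ell\notin S}(1+4\ell^{2-n/2})-1\Big)\,\|g\|\int_{\C\setminus\R}u_\infty^{1+\re s}\,d\mu
\]
in absolute value. For large $S$ this is less than $|\nu\,u(1)^sI_\xi(g,s)|$.
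\end{proof}

\section{\bf The main formula}\label{sect5}

Let $n\ge13$ and $F=\Q(\xi)$. Fix $g$, $\ph$ and $\Gamma=\Gamma(N)$ as in Section \ref{sect2}. Throughout this section $p$ is a large prime that splits completely in $E$, and implied constants do not depend on $p$. In particular, $\xi$ is integral at the $n$ primes $\mathfrak p$ of $F$ above $p$, its $n$ residues in $\mathbb F_p$ are distinct, and the component of $\Phi_\ph$ at $p$ is spherical. Define elements of $\SL_2(F_p)\subset\SL_2(\A_F)$ by
\[
x_p=\begin{pmatrix}\xi/p&p\\-1/p&0\end{pmatrix},\qquad m_p=\begin{pmatrix}1/p&0\\0&p\end{pmatrix}.
\]

For $\eta\in\PP^1(F)$ and $\mathfrak p\mid p$, write $\eta=(c_1:c_2)$ with $\|c\|_{\mathfrak p}=1$, and put
\[
e_{\mathfrak p}(\eta)=\min\big(2,\ord_{\mathfrak p}(c_1\xi-c_2)\big),\qquad e(\eta)=\sum_{\mathfrak p\mid p}e_{\mathfrak p}(\eta).
\]
Since $cx_p=((c_1\xi-c_2)/p,\,pc_1)$ has norm $p^{1-e_{\mathfrak p}(\eta)}$ at $\mathfrak p$, we have
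\begin{equation}\label{eq:shift}
y(\gamma_\eta h_\tau x_p)=p^{e(\eta)-n}\,y(\gamma_\eta h_\tau).
\end{equation}
Call $\eta$ \emph{resonant} if $\eta=\xi\delta$ with $\delta\in\PGL_2(\Q)\cap\PGL_2(\Z_p)$ and $\delta\equiv1\bmod p^2$. In that case $e(\eta)=2n$. The next lemma shows that any other cusp with large $e(\eta)$ has large height.

\begin{lemma}\label{lem5.1}
If $\eta$ is not resonant, then $H(\eta\gamma)\gg p^{e(\eta)-3n/2}$, uniformly for $\gamma\in\SL_2(\Z)$.
\end{lemma}

\begin{proof}
As $H\ge1$, there is nothing to prove if $e(\eta)\le n+2$. This holds for $\eta\in\PP^1(\Q)$, which agrees with $\xi$ modulo at most one $\mathfrak p$.

It also holds for non-resonant $\eta=\xi\delta$, where we take $\delta$ to be a primitive integral matrix. If $\delta$ has rank one modulo $p$, then the reductions of $\eta$ at all but at most one $\mathfrak p$ coincide, so $e(\eta)\le4$. If $\delta$ is invertible and non-scalar modulo $p$, it has at most two fixed points, and again $e(\eta)\le4$. Otherwise $\delta$ is a multiple of $1+pX$ with $X$ non-scalar modulo $p$. Then $e_{\mathfrak p}(\eta)=2$ only if $(1,\xi)$ is an eigenvector of $X$ modulo $\mathfrak p$, so $e(\eta)\le n+2$.

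Now let $\eta=(c_1:c_2)$ lie neither in $\PP^1(\Q)$ nor in $\xi\PGL_2(\Q)$. This means exactly that $c_1,c_2,c_1\xi,c_2\xi$ are linearly independent over $\Q$. Put $H=H(\eta\gamma)$. By the finiteness of the class number and the unit theorem, we can scale $c$ so that $c\gamma$ has integral entries, which generate an ideal of bounded norm and have all their conjugates $\ll H^{1/n}$. In particular $\|c\|_{\mathfrak p}=1$ for all $\mathfrak p\mid p$.

For a set $J$ of four embeddings of $F$ into its Galois closure $\tilde F$, put
\[
D_J=\det\big(\sigma(c_1),\ \sigma(c_2),\ \sigma(c_1\xi),\ \sigma(c_2\xi)\big)_{\sigma\in J}.
\]
By linear independence, we can fix $J$ with $D_J\ne0$. The determinants do not change when $c$ is replaced by $c\gamma$. So they have bounded denominators, and their conjugates are $\ll H^{4/n}$.

Fix an embedding $\tilde F\to\Q_p$. It matches the embeddings $\sigma$ with the primes $\mathfrak p$, and we write $e_\sigma$ for the corresponding $e_{\mathfrak p}(\eta)$. Subtracting the second column from the third gives, for every set $J'$,
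\[
\ord_pD_{J'}\ \ge\ \min_{\sigma\in J'}e_\sigma\ \ge\ 2-\sum_{\sigma\in J'}(2-e_\sigma).
\]
The Galois conjugates of $D_J$ are the $\pm D_{J'}$ for the translates $J'$ of $J$. The Galois group permutes the embeddings transitively, so the average of the right hand side over these translates is $2-\frac4n(2n-e(\eta))$. The norm of $D_J$ is a non-zero rational number with bounded denominator. Therefore
\[
H^{4/n}\gg p^{\,2-\frac4n(2n-e(\eta))},
\]
which is the assertion.
\end{proof}

Fix $s$ with $\re s\ge0$. By (E3) there is a Schwartz function $\ph^{(p)}$, differing from $\ph$ only at $p$, such that
\[
\Phi_{\ph^{(p)}}(h,s)=\Phi_\ph(hx_p,s)
\]
for this value of $s$. Call a sequence of primes \emph{admissible} if they split completely in $E$ and, for every integer $k\ge1$, are eventually congruent to $1$ modulo $k$. Such sequences exist by the Chebotarev density theorem.

\begin{theorem}\label{theo5.2}
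Let $n\ge13$ and $F=\Q(\xi)$, and let $p$ run through an admissible sequence.\hfill\break
(1) If $\re s>0$, then
\[
\LL(s,g,\ph^{(p)})=2\Lambda(s+1,\chi)\,p^{\,n(1+s)-6}\,\big(Z_\xi(s)+o(1)\big).
\]
(2) If $\re s=0$, then
\[
\LL(s,g,\ph^{(p)})=2\Lambda(s+1,\chi)\,p^{\,n-6}\,\big(p^{ns}Z_\xi(s)+p^{-ns}Z_\xi^\vee(s)+o(1)\big),
\]
where $Z^\vee_\xi$ is formed like $Z_\xi$, with $\Phi_\ph^\vee$ in place of $\Phi_\ph$ on the left of \eqref{eq:term}.\hfill\break
(3) If $s=0$, then in the incoherent case
\[
\LL'(0,g,\ph^{(p)})=4n\,\Lambda(1,\chi)\,p^{\,n-6}\log p\,\big(Z_\xi(0)+o(1)\big).
\]
\end{theorem}

\begin{proof}
Let $\calE(h)$ denote $E(h,s,\ph)$ in (1) and (2), and $E'(h,0,\ph)$ in (3). Then $\calE(hx_p)$ is the corresponding function for $\ph^{(p)}$. This needs an argument only in (3). There the difference $\Phi_\ph(hx_p,s)-\Phi_{\ph^{(p)}}(h,s)$ is $s$ times a holomorphic section. By (E3), the value of that section at $0$ is again of the form $\Phi_{\ph'}(h,0)$, so its Eisenstein series vanishes at $0$ by (E2).

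Let $\Gamma_p=\Gamma(Np^2)$, which has index $\iota_p=p^6(1-p^{-2})\,\iota$ in $\PSL_2(\Z)$. In each case the left hand side is $\Lambda(s+1,\chi)$ times
\[
P_p=\frac1{\iota_p}\int_{\Gamma_p\bs\HH}\calE(h_\tau x_p)\,\overline{g(\tau)}\,v^{n/2}\,d\mu(\tau).
\]

Let $\calT(h)$ be the constant term of $\calE$ if $y(h)>1$, and $0$ otherwise. Put $\beta=1+\re s$. On $y>1$ we have $\calT\ll y^\beta$ in (1) and (2), and $\calT\ll y(1+\log y)$ in (3). By reduction theory, $\max_\eta y(\gamma_\eta h)$ is bounded below on $\SL_2(\A_F)$. Hence (E1) and \eqref{eq:twocusps} give
\begin{equation}\label{eq:trunc}
\calE(h)=\sum_{\eta\in\PP^1(F)}\calT(\gamma_\eta h)+O(1)
\end{equation}
uniformly in $h$, and at most one term of the sum is non-zero.

We first bound the non-resonant terms. Write $\tau=\gamma\tau_0$ with $\gamma\in\SL_2(\Z)$ and $\tau_0$ in the standard fundamental domain, and put $v_0=\im\tau_0$. Then
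\[
y(\gamma_\eta h_\tau)=y(\gamma_{\eta\gamma}h_{\tau_0})\ll v_0^{n/2}H(\eta\gamma)^{-1}.
\]
For non-resonant $\eta$, \eqref{eq:shift} and Lemma \ref{lem5.1} therefore give $y(\gamma_\eta h_\tau x_p)\ll(pv_0)^{n/2}$. The function $v^{n/2}|g(\tau)|$ decays faster than any power of $v_0$. So the non-resonant terms and the error term in \eqref{eq:trunc} contribute
\begin{equation}\label{eq:error}
O(p^{n\beta/2}\log p)=o(p^{n\beta-6})
\end{equation}
to $P_p$. This is where we use $n\ge13$.

Next we unfold the resonant terms. The function $\calT$ depends on the component at $p$ only through its contribution to $y$. So for resonant $\eta$ we have $\calT(\gamma_\eta h_\tau x_p)=\calT(m_p\gamma_\eta h_\tau)$. The group $\Gamma_p$ acts freely on the resonant cusps, and $\Gamma$ maps onto $\SL_2(\Z/p^2\Z)$. It follows that $\xi\delta\Gamma$ contains exactly two $\Gamma_p$-orbits of resonant cusps if $\delta$ lies in $\PGL_2(\Z_p)$ and has square determinant, and none otherwise. The contribution of the resonant terms to $P_p$ is thus
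\begin{equation}\label{eq:resonant}
\frac2{\iota_p}\sideset{}{'}\sum_{\delta\in\PGL_2(\Q)/\Gamma}\int_\HH\calT(m_p\gamma_{\xi\delta}h_\tau)\,\overline{g(\tau)}\,v^{n/2}\,d\mu(\tau),
\end{equation}
where the sum is restricted by this condition on $\delta$. By quadratic reciprocity, each fixed $\delta$ eventually satisfies the condition along an admissible sequence.

For fixed $h$ and large $p$, we have $y(m_ph)=p^ny(h)>1$, and so
\[
\calT(m_ph)=p^{n(1+s)}\Phi_\ph(h,s)+p^{n(1-s)}\Phi^\vee_\ph(h,s)
\]
in (1) and (2). In (3), differentiating this expression and using (E2) gives
\[
\calT(m_ph)=2n\,p^n\log p\cdot\Phi_\ph(h,0)+O_h(p^n).
\]
By \eqref{eq:yorbit} and Lemma \ref{lem2.1}, the function $y(\gamma_{\xi\delta}h_\tau)$ is bounded and integrable on $(\PGL_2(\Q)/\Gamma)\times\HH$. A constant multiple of it dominates the integrand of \eqref{eq:resonant} divided by $p^{n\beta}$, or by $p^n\log p$ in case (3). The three formulas now follow from dominated convergence and \eqref{eq:error}.
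\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.1}]
Given $s$ with $\re s\ge0$, choose $\xi$ and $\ph$ with $Z_\xi(s)\ne0$ by Proposition \ref{prop4.3}. If $s=0$ or $\re s>0$, apply part (3) or (1) of Theorem \ref{theo5.2}.

Let $s\ne0$ be purely imaginary. For each $k$, the ratio of consecutive primes that split completely in $E(e^{2\pi i/k})$ tends to $1$. Hence the numbers $p^{2ns}$, for these primes, are dense in the unit circle. We can therefore choose an admissible sequence along which $p^{2ns}$ tends to a limit $\zeta$ with $\zeta Z_\xi(s)+Z_\xi^\vee(s)\ne0$. Now apply part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.3}]
In the coherent case $Z^\vee_\xi(0)=Z_\xi(0)$ by (E2). By Proposition \ref{prop4.3} and Theorem \ref{theo5.2}(2), no non-zero $g\in S_n(\chi)$ is orthogonal to all the forms $E(\tau^\Delta,0,\ph)$. If $g$ has level $\Gamma(N)$, we may average $\ph$ over $\Gamma(N)$ without changing the Petersson product. The cuspidal parts of the forms $E(\tau^\Delta,0,\ph)$ with $\Gamma(N)$-invariant $\ph$ thus make up a subspace of the finite dimensional space $S_n(\chi)^{\Gamma(N)}$ whose orthogonal complement is zero.
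\end{proof}

\section{\bf Linear independence over Dirichlet series}\label{sect6}

We now prove Theorem \ref{theo1.2}. Put $Z(s,\ph)=\langle E(\tau^\Delta,s,\ph),g\rangle_\Pet$, which differs from $\LL(s,g,\ph)$ by a factor independent of $\ph$. We work with real $s\ge2$. There $Z(s,\ph)$ unfolds to an absolutely convergent sum over the $\Gamma$-orbits in $\PP^1(F)$. The orbits in $\PP^1(\Q)$ contribute nothing, because $g$ is cuspidal. For $\eta\notin\PP^1(\Q)$, define the \emph{size} of $\eta$ by
\[
\rho(\eta)=\sup_{\tau\in\HH}y(\gamma_\eta h_\tau).
\]
It depends only on $\eta\SL_2(\Z)$. If $\xi$ has degree at least $3$, then $\rho(\xi\delta)=Mu(\delta)$ by \eqref{eq:yorbit}, with $M$ as in Lemma \ref{lem3.2}.

\begin{lemma}\label{lem6.1}
For each $\rho_0>0$, only finitely many orbits have size greater than $\rho_0$. The other orbits contribute $O(\rho_0^s)$ to $Z(s,\ph)$ as $s\to+\infty$.
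\end{lemma}

\begin{proof}
If $\rho(\eta)>\rho_0$, we may translate $\eta$ by $\SL_2(\Z)$ so that $y(\gamma_\eta h_\tau)>\rho_0$ for some $\tau$ in the standard fundamental domain. By \eqref{eq:twocusps}, $v^{n/2}=y(h_\tau)<1/\rho_0$. So $\tau$ lies in a fixed compact set, and $H(\eta)$ is bounded. This leaves finitely many $\eta$. For the other orbits, use $y^{1+s}\le\rho_0^{s-2}y^3$ and the absolute convergence at $s=2$.
\end{proof}

For $\xi$ of degree at least $3$, collecting terms in \eqref{eq:defZ} gives
\begin{equation}\label{eq:Gt}
Z_\xi(s)=\sum_{t>0}t^s\,I_\xi(G_t,s),\qquad
G_t=\frac1\iota\sum_{\substack{\delta\in\PGL_2(\Q)/\Gamma\\u(\delta)=t}}\overline{w(\delta)}\;g|\delta^{-1}.
\end{equation}
By Lemma \ref{lem6.1}, each $G_t$ is a finite sum, and hence a periodic element of $\mathcal B$.

\begin{proposition}\label{prop6.2}
Suppose that some $G_t$ in \eqref{eq:Gt} is non-zero, and let $G$ be the one with the largest $t$. There is a dense subgroup $\Delta\subset\SL_2(\R)$ with the following property. For each $\alpha\in\Delta$ there are $\ph_\alpha\in S(W(\hat F))$ and positive numbers $C_\alpha$, $\rho_\alpha$, $\eps_\alpha$ such that
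\[
Z(s,\ph_\alpha)=C_\alpha\,\rho_\alpha^s\,\Big(M^{-s}I_\xi(G|\alpha^{-1},s)+O(e^{-\eps_\alpha s})\Big)\qquad\text{as }s\to+\infty.
\]
\end{proposition}

\begin{proof}
Let $G=G_{t_0}$, and let $\delta_1,\dots,\delta_k\in\GL_2(\Q)$ represent the cosets $\delta\Gamma$ with $u(\delta)\ge t_0$. Choose a prime $q\nmid N$ that splits completely in $E$, such that $\xi$ is integral at $q$, the section $\Phi_\ph$ is spherical at $q$, and all $\delta_i$ lie in $\GL_2(\Z_q)$. Let $\Delta$ consist of those $\alpha\in\SL_2(\Z[1/q])$ for which every $\delta_i^{-1}\alpha\delta_i$ lies in $\SL_2(\Z[1/q])$ and is congruent to $1$ modulo $N$. This is a congruence subgroup of $\SL_2(\Z[1/q])$, so it is dense in $\SL_2(\R)$.

Fix $\alpha\in\Delta$, and put $C_\alpha=u_q(\alpha)$ and $\rho_\alpha=C_\alpha t_0M$. Writing $\alpha\delta_i=\delta_i(\delta_i^{-1}\alpha\delta_i)$ at the primes different from $q$, we find
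\begin{equation}\label{eq:alpha}
u(\alpha\delta_i)=C_\alpha u(\delta_i),\qquad w(\alpha\delta_i)=C_\alpha w(\delta_i).
\end{equation}

We claim that the $\xi\alpha\delta_i\Gamma$ are the only orbits of size at least $\rho_\alpha$ in the compact set $\Sigma=\xi\alpha\GL_2(\Z_q)\subset\PP^1(F_q)$. Let $\eta\in\PP^1(F)$ lie in $\Sigma$. The proportionality of $(1,\xi)\delta$ to a row representing $\eta$ is a linear condition on the matrix $\delta$, defined over $\Q$. It has an invertible solution over $\Q_q$, and hence one over $\Q$. Thus $\eta=\xi\delta$ with $\delta\in\PGL_2(\Q)$. Since $\xi$ has trivial stabilizer, $\delta\in\alpha\PGL_2(\Z_q)$. Suppose that $\rho(\eta)\ge\rho_\alpha$. In the family of vertices defined by $\delta$, replace the vertex at $q$ by the origin. The new family has $u\ge t_0$, so it is that of some $\delta_i$. Therefore $\delta\in\alpha\delta_i\PGL_2(\Z)$. As $\bigcup_i\delta_i\Gamma$ is stable under right multiplication by $\PGL_2(\Z)$, the claim follows.

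By Lemma \ref{lem6.1}, the claim remains true for a sufficiently small compact open neighborhood of $\Sigma$, which we take to be stable under $\GL_2(\Z_q)$. Multiply the component of $\phi$ at $q$ by the characteristic function of this neighborhood. By (E3) the result comes from a Schwartz function $\ph_\alpha$, and it is still $\Gamma$-invariant. By \eqref{eq:alpha} and the maximality of $t_0$, the orbits of size at least $\rho_\alpha$ contribute
\[
C_\alpha\sum_{t\ge t_0}(C_\alpha t)^s\,I_\xi(G_t|\alpha^{-1},s)=C_\alpha\,\rho_\alpha^s\,M^{-s}I_\xi(G|\alpha^{-1},s)
\]
to $Z(s,\ph_\alpha)$. By Lemma \ref{lem6.1}, the remaining orbits have size at most some $\rho_0<\rho_\alpha$, and they contribute $O(\rho_0^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.2}]
Assume that some $\LL(s,g,\ph)$ is not identically zero. We first find $\ph$ and $\xi$ for which some $G_t$ is non-zero. If $F$ has no quadratic subfield, every irrational cusp has degree at least $3$. Then $Z(s,\ph)$ is the sum of the functions $Z_\xi(s)$ over the $\PGL_2(\Q)$-orbits of such cusps, and one of them is non-zero. If $d\ge12$, replace $g$ by its component in $S_n(\chi)$, which is non-zero and gives the same functions $\LL$, and apply Proposition \ref{prop4.3}.

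Let $G$ and $\Delta$ be as in Proposition \ref{prop6.2}, and let $r\ge1$. Choose distinct real numbers $s_1,\dots,s_r\ge2$. By Proposition \ref{prop3.1} and the density of $\Delta$, there are $\alpha_1,\dots,\alpha_r\in\Delta$ with
\begin{equation}\label{eq:det}
\det\big(I_\xi(G|\alpha_i^{-1},s_j)\big)_{i,j}\ne0 .
\end{equation}

Suppose that $\sum_iD_i(s)Z(s,\ph_{\alpha_i})=0$ with $D_i\in\calD$ not all zero. Multiplying by a suitable $\lambda^s$, we may assume that
\[
C_{\alpha_i}\rho_{\alpha_i}^sD_i(s)=a_i+O(e^{-\eps s})\qquad\text{as }s\to+\infty,
\]
with $\eps>0$ and constants $a_i$ that are not all zero. The functions $M^{-s}I_\xi(G|\alpha_i^{-1},s)$ are bounded for $s\ge2$. So Proposition \ref{prop6.2} shows that
\[
M^{-s}I_\xi\Big(\sum_i\bar a_i\,G|\alpha_i^{-1},\,s\Big)
\]
decays exponentially. By Lemma \ref{lem3.2} it vanishes identically, which contradicts \eqref{eq:det}. Hence the $r$ functions $\LL(s,g,\ph_{\alpha_i})$ are linearly independent over $\calD$. As $r$ was arbitrary, the theorem follows.
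\end{proof}

\begin{remark}
The main term in Theorem \ref{theo5.2} grows as soon as $n\ge7$. The condition $n\ge13$ arises because \eqref{eq:error} bounds the non-resonant cusps pointwise, without using that they are rare. It is also used in Lemma \ref{lem4.1}. For $3\le n\le5$ the main term at the center tends to zero, so non-vanishing there would need a different method.
\end{remark}

\begin{thebibliography}{AGHM}

\bibitem[AGHM]{AGHM} F. Andreatta, E. Z. Goren, B. Howard, and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. \textbf{187} (2018), 391--531.

\bibitem[BLM]{BLM} B. J. Birch, D. J. Lewis, and T. G. Murphy, \emph{Simultaneous quadratic forms}, Amer. J. Math. \textbf{84} (1962), 110--115.

\bibitem[BL]{BL} G. Bogo and Y. Li, \emph{Span of restriction of Hilbert theta functions}, arXiv:2207.10922.

\bibitem[BG]{BG} L. A. Borisov and P. E. Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. \textbf{560} (2003), 43--64.

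\bibitem[BKY]{BKY} J. H. Bruinier, S. S. Kudla, and T. Yang, \emph{Faltings heights of big CM cycles and derivatives of $L$-functions}, preprint (2010); published as \emph{Special values of Green functions at big CM points}, Int. Math. Res. Not. (2012), 1917--1967.

\bibitem[BY]{BY} J. H. Bruinier and T. Yang, \emph{Faltings heights of CM cycles and derivatives of $L$-functions}, Invent. Math. \textbf{177} (2009), 631--681.

\bibitem[GZ1]{GZ1} B. H. Gross and D. B. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985), 191--220.

\bibitem[GZ2]{GZ2} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[HL]{HL} M. Harris and J.-S. Li, \emph{A Lefschetz property for subvarieties of Shimura varieties}, J. Algebraic Geom. \textbf{7} (1998), 77--122.

\bibitem[Hu]{Hu} Y. Hu, \emph{Cuspidal part of an Eisenstein series restricted to an index 2 subfield}, arXiv:1309.7467.

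\bibitem[KP]{KP} R. Keaton and A. Pitale, \emph{Restrictions of Eisenstein series and Rankin--Selberg convolution}, arXiv:1706.09342.

\bibitem[KM]{KM} K. Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

\bibitem[Ku]{Ku} S. S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. \textbf{146} (1997), 545--646.

\bibitem[KR]{KR} S. S. Kudla and S. Rallis, \emph{On the Weil--Siegel formula}, J. Reine Angew. Math. \textbf{387} (1988), 1--68.

\bibitem[Li]{Li} Y. Li, \emph{Restriction of coherent Hilbert Eisenstein series}, Math. Ann. \textbf{368} (2017), 317--338.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem[Ya]{Ya} T. Yang, \emph{CM number fields and modular forms}, Pure Appl. Math. Q. \textbf{1} (2005), 305--340.

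\end{thebibliography}

\end{document}
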